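\documentclass{article}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\title{Functional Equations and Conservation Laws of\\ Nonlocal Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which equations of the form
\[
iu_t=Q(D)u+u\,V(D)|u|^2+g(|u|^2)u,\qquad x\in\R^d,
\]
have a conservation law besides mass, momentum and energy. Here $Q$ is a nondegenerate quadratic form and the symbol $V$ is an unknown function. The only nonlinear cases are the cubic, intermediate and Calogero--Moser equations for $d=1$, and the integrable Davey--Stewartson equations for $d=2$. It follows that the finite-depth envelope equation of Pelinovsky and Grimshaw is not integrable.
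\end{abstract}

\begin{flushleft}
\textbf{2020 AMS Subject Classification}: Primary 37K10, 35Q55, 39B22

\textbf{Key Words}: Functional Equation, Conservation Law, Nonlinear Schr\"odinger Equation
\end{flushleft}

\section{Introduction}

The nonlocal Schr\"odinger equation
\begin{equation}
iu_t=Q(D)u+u\,V(D)\rho+g(\rho)u,\qquad \rho=|u|^2,\quad D=-i\nabla,\quad x\in\R^d,
\label{nls}
\end{equation}
conserves mass, momentum and energy for every real quadratic form $Q$, real even symbol $V$ and real function $g$. For a few special choices, recalled in \S2, it is integrable and conserves much more. We ask for all the choices that admit even one further conservation law.

Zakharov and Schulman \cite{ZS1,ZS2} gave a test for such laws in terms of resonant scattering amplitudes. For equations like (\ref{nls}) it has been carried out, to our knowledge, only within families depending on finitely many constants. Schulman \cite{Sch} and Eden and G\"urel \cite{EG} treated systems of Davey--Stewartson type. Recently Sutherland and Yim \cite{SY} settled the case $d=1$, $V=\mu_0+\mu_1|k|$, $g=g_2\rho^2$, allowing also a derivative term and cubic dispersion.

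When $V$ is unknown the test is a nonlinear functional equation, and the classification has remained open. One undecided case is the equation of Pelinovsky and Grimshaw \cite{PG2} for internal waves in a fluid of finite depth $h$,
\begin{equation}
u_t+iu_{xx}=\beta u\,(1+\coth hD)\,\partial_x|u|^2+i\gamma|u|^2u .
\label{pg}
\end{equation}
This is integrable for $\gamma=0$ \cite{PG1}. Chapouto, Forlano and Laurens \cite{CFL} single out $\gamma\ne0$ as a physically relevant case which may fail to be integrable.

To state our answer we must specify the equations and the conservation laws.

\begin{defn}
We assume that $Q$ is nondegenerate and that $g=\sum_{j\ge2}g_j\rho^j$ is a real power series, any linear term being included in $V$. The symbol $V$ is real, even and continuous outside a set $\cZ\ni0$ which is a finite union of proper linear subspaces. If $d=1$ we take $Q=k^2$ and assume that $V(k)$ has a limit, finite or infinite, as $k\to0$.
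\end{defn}

Write $u=\int\widehat u(k)e^{ikx}dk$ and let $\Gamma_n$ be the space of $(p;q)\in(\R^d)^{2n}$ with $\sum p_j=\sum q_j$. We call a point of $\Gamma_n$ \emph{forward} if $\sum_{j\in I}p_j-\sum_{j\in J}q_j\in\cZ$ for some $I,J$ with $0<|I|=|J|<n$.

\begin{defn}
A conservation law is a formal series
\begin{equation}
F=\sum_{n\ge1}\frac{(2\pi)^d}{(n!)^2}\int F_n(p;q)\,\delta\Big(\sum p_j-\sum q_j\Big)\prod_{j=1}^n\widehat u(p_j)\overline{\widehat u(q_j)}\,dp\,dq
\label{law}
\end{equation}
such that every symbol of $dF/dt$, computed from the equation, vanishes almost everywhere. The symbols $F_n$ are symmetric in $p$ and in $q$, and locally integrable on the non-forward part of $\Gamma_n$. The law is \emph{additional} if it is not a linear combination of mass, the components of momentum, and energy.
\end{defn}

\begin{thm}
Equation (\ref{nls}) has an additional conservation law if and only if it is linear, or

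\noindent a) $d=1$ and, for real constants $\mu$ and $h\neq0$, the pair $(V,g)$ is one of
\[
(\mu,\;0),\qquad \big(\mu|k|,\;\tfrac14\mu^2\rho^2\big),\qquad \big(\mu k\coth hk,\;\tfrac14\mu^2\rho^2\big);
\]
b) $d=2$, $g=0$ and $V=Q/P$, where $P\ne0$ is a real quadratic form with $\operatorname{tr}(Q^{-1}P)=0$.

\noindent In particular, no nonlinear equation (\ref{nls}) with $d\ge3$ has such a law.
\end{thm}

In one dimension we can also admit derivative terms with real coefficients $\alpha,\beta$:
\begin{equation}
iu_t=D^2u+u\,V(D)\rho+g(\rho)u+\alpha\rho\,Du+\beta u\,D\rho .
\label{dnls}
\end{equation}

\begin{thm}
Put $\tilde g=g+\frac14\beta(\beta-\alpha)\rho^2$. Equation (\ref{dnls}) has an additional conservation law if and only if either $\alpha=0$ and $(V,\tilde g)$ occurs in Theorem 1a, or $\alpha\ne0$, $V$ is constant and $\tilde g=0$.
\end{thm}

\begin{cor}
For $0<h<\infty$, equation (\ref{pg}) has an additional conservation law if and only if $\beta\gamma=0$.
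\end{cor}

Definition 2 asks for no convergence, smoothness or growth condition. Our non-existence results therefore apply to every conserved functional whose Taylor expansion at $u=0$ has the form (\ref{law}), including phase-invariant densities with nested singular integrals and antiderivatives of $\rho$. Some local integrability is indispensable: without it, division by the resonance denominators produces a formal law for any $F_1$. We make no claim about periodic boundary conditions.

In \S2 we identify the equations in these lists and remove $\beta$ from (\ref{dnls}). The amplitudes are constructed in \S3. The main step comes in \S4, where a multiplicative parametrisation of the six-wave resonances makes the functional equation linear in a new unknown. Higher dimensions are treated in \S5 and derivative terms in \S6. In \S7 we exhibit the additional laws and finish the proofs.

\section{Some Wave Systems}

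Equation (\ref{nls}) is the mean field equation of particles whose pair potential has Fourier transform $V$. Definition 1 includes all even integrable potentials, the Coulomb and other Riesz potentials, and the dipolar interaction. Constant $V$ gives the cubic equation of Zakharov and Shabat \cite{ZSh}. Theorem 1b lists the integrable Davey--Stewartson equations, with $P$ the symbol of the mean flow operator. When $P$ is a square one obtains their degeneration $iu_t=u_{xy}+u\,\partial_x^{-1}\partial_y\rho$.

The remaining examples are usually written in another gauge. Suppose that $u$ solves (\ref{dnls}) with $(g,\beta)$ replaced by $(\tilde g,0)$. Then $i\rho_t=D(2\bar uDu-D\rho+\frac12\alpha\rho^2)$, and substitution shows that
\begin{equation}
w=u\exp\big(-\tfrac12\beta D^{-1}\rho\big)
\label{gauge}
\end{equation}
solves (\ref{dnls}) itself, with $|w|=|u|$. This is the familiar gauge transformation of derivative Schr\"odinger equations \cite{Ku}. It and its inverse introduce poles only at forward points, so it gives a bijection between conservation laws which preserves $F_1$. We use it to define the momentum and energy of (\ref{dnls}), and it reduces Theorem 2 to the case $\beta=0$.

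With $\beta=\mu$, the last two cases of Theorem 1a become the continuum Calogero--Moser equation \cite{GL} and the intermediate nonlinear Schr\"odinger equation \cite{Pe}. The case $\alpha\ne0$ of Theorem 2 contains the equations of Kaup and Newell \cite{KN} and of Chen, Lee and Liu \cite{CLL}.

Related classifications exist for other classes of equations. Zakharov, Odesskii, Onorato and Cisternino \cite{ZOOC} solved the five-wave condition for $u_t=\omega(D)u+uu_x$ with $\omega$ analytic near the origin. Equations of Benjamin--Ono type and dispersive deformations of Davey--Stewartson type have been classified by other methods in \cite{MN} and \cite{HN}.

\section{The Normal Form Method}

This section is a version of the argument of Zakharov and Schulman \cite{ZS2} which needs only locally integrable symbols. We treat (\ref{nls}), and (\ref{dnls}) with $\beta=0$, together. Thus $\alpha=0$ unless $d=1$. The equation is $iu_t=\delta H/\delta\bar u$, where $H$ has symbols
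\begin{equation}
H_1=Q,\qquad H_2=V(q_1-p_1)+V(q_1-p_2)+\alpha(p_1+p_2),\qquad H_n=n!\,(n-1)!\,g_{n-1}\quad(n\ge3).
\end{equation}
For symbols $K$ on $\Gamma_r$ and $K'$ on $\Gamma_s$ define a symbol on $\Gamma_{r+s-1}$ by
\begin{equation}
K\circ K'=\sum_{|I|=s,\ |J|=s-1}K(p_{I^c},\ell;q_{J^c})\,K'(p_I;q_J,\ell),\qquad \ell=\sum_{j\in I}p_j-\sum_{j\in J}q_j .
\label{circ}
\end{equation}
Then $\{K,K'\}=K\circ K'-K'\circ K$ is the Poisson bracket, and $i\,dF/dt=\{F,H\}$. No integration occurs in (\ref{circ}), so the Jacobi identity is a pointwise algebraic identity and holds for all measurable symbols.

For a function $f$ on $\R^d$ put
\[
\Omega_f=\sum f(q_j)-\sum f(p_j),\qquad \Omega=\Omega_Q .
\]
Regarding $f$ as a symbol on $\Gamma_1$, we have $\{f,K\}=\Omega_fK$. We write $a\cdot b$ for the bilinear form of $Q$, and $\cE$ for the span of $1,k_1,\dots,k_d,Q$. A \emph{translation} adds one vector to all $2n$ momenta. Translations preserve $\Omega$.

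Divide the momenta of a point of $\Gamma_n$ into $2r$ groups, $r$ of which contain one more $p$ than $q$, and $r$ one more $q$ than $p$. Replacing each group by its signed sum gives a point of $\Gamma_r$, which we call a \emph{contraction}. Contractions are linear surjections, they compose, and they take non-forward points to non-forward points. Both factors in (\ref{circ}) are evaluated at contractions.

\begin{defn}
A point of $\Gamma_n$ is generic if it is not forward and $\Omega\ne0$ at all its contractions to $\Gamma_r$, $2\le r<n$. Let $\cR_n$ be the set of generic points with $\Omega=0$, and $\cR_n'$ the subset on which the $2n$ momenta are distinct.
\end{defn}

The set $\cR_2$ is empty when $d=1$. In every other case with $n\ge2$, the set $\cR'_n$ is dense in $\{\Omega=0\}$. Indeed, modulo translations $\Omega$ has signature $((n-1)d,(n-1)d)$. It is therefore irreducible and its smooth real zeros are connected, so a polynomial which it does not divide has nowhere dense zeros on $\{\Omega=0\}$. The conditions defining $\cR'_n$ exclude only zeros of linear forms and of quadratic forms of smaller rank.

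Put $H^{(1)}=H$. For $n\ge2$ let $A_n$ be the symbol of $H^{(n-1)}$ on $\Gamma_n$, and set
\begin{equation}
H^{(n)}=\exp\{A_n/\Omega,\,\cdot\,\}\,H^{(n-1)} .
\label{lie}
\end{equation}
Since $\{A_n/\Omega,Q\}=-A_n$, the series $H^{(n)}$ has no terms of orders $2,\dots,n$. By induction $A_n-H_n$ is a finite sum of products of $H_r$ and $1/\Omega$, evaluated at contractions to $\Gamma_r$ with $2\le r<n$. Hence the \emph{amplitude} $A_n$ is continuous at generic points, and it is translation invariant if $\alpha=0$.

In the next two lemmas $F$ is a conservation law and $f=F_1$.

\begin{lem}
$F$ is additional if and only if $f\notin\cE$. For $n\ge2$ the function $\Omega_fA_n/\Omega$ is integrable near every generic point.
\end{lem}

\begin{lem}
If $A_n\ne0$ at a point $(p;q)\in\cR_n'$, then near each $p_j$ the function $f$ agrees almost everywhere with an element of $\cE$.
\end{lem}

\noindent\textbf{Proof of Lemma 1:}
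If $f\in\cE$, subtract a combination of mass, momentum and energy to make $f=0$. The first remaining symbol would satisfy $\Omega F_n=0$, so nothing remains. The converse is clear.

Next apply the transformations (\ref{lie}) of orders $2,\dots,n-1$ to $F$. The result $\widetilde F$ has $\widetilde F_1=f$ and commutes with $H^{(n-1)}$. At order $n$ this says that $\Omega_fA_n=\Omega\widetilde F_n$. Each term of $\widetilde F_n$ is some $F_r$, evaluated at a contraction, times a function continuous at generic points. So $\widetilde F_n$ is integrable near such points. $\square$

\medskip
\noindent\textbf{Proof of Lemma 2:}
By Lemma 1, $\Omega_f/\Omega$ is integrable near the given point. Averaging over small translations shows that the same holds, on a fixed neighbourhood, for all mollifications of $f$ of small radius. As $\cE$ is finite dimensional, we may thus suppose that $f$ is smooth. Since $\nabla\Omega\ne0$ at the point, integrability forces $\Omega_f=0$ on a neighbourhood of it in $\{\Omega=0\}$.

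Suppose $n\ge3$. At every point of this neighbourhood there are Lagrange multipliers $\xi$ and $\lambda$ with $\nabla f(p_j)=\xi+\lambda\nabla Q(p_j)$ for all $j$. Because $q_1\ne q_2$, the constraints can be solved locally for $q$, so $p$ may be varied freely. Fix $p_2\ne p_3$. This fixes $\xi$ and $\lambda$, and varying $p_1$ shows that $f\in\cE$ near $p_1$.

Suppose $n=2$, so that $d\ge2$. Write $q_1=p_1+a$, $q_2=p_1-b$ and $p_2=p_1+a-b$. Then $\Omega=2a\cdot b$. Replace $(a,b)$ by $(sa,tb)$ in $\Omega_f=0$ and apply $\partial_s\partial_t$. We find $f''(k)(a,b)=0$ for $k$ near $p_2$ and $(a,b)$ in an open piece of the quadric $a\cdot b=0$. Every $a$ in an open set is then an eigenvector of $Q^{-1}f''(k)$, so $f''(k)=\lambda(k)Q$. Symmetry of the third derivatives gives $(d-1)\nabla\lambda=0$. Hence $f\in\cE$ near $p_2$.

In both cases the other $p_j$ follow by symmetry. $\square$

\medskip
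A function which is everywhere locally in $\cE$ belongs to $\cE$. The lemmas therefore have two consequences.
\begin{itemize}
\item[(A)] If $\alpha=0$ and there is an additional law, then $A_n=0$ on $\cR_n$ for all $n$.
\item[(B)] The same conclusion holds for any $\alpha$ if there is a law whose $F_1$ is a polynomial not in $\cE$.
\end{itemize}
For (A), note that a point of $\cR_n'$ with $A_n\neq0$ could be translated so as to put $p_1$ anywhere.

The first amplitudes are $A_2=H_2$ and $A_3=H_3+\frac12\{H_2/\Omega,H_2\}$. To write out the second, let $\{i,i',i''\}=\{j,j',j''\}=\{1,2,3\}$ and put
\[
k_{ij}=q_i-p_j,\qquad V_{ij}=V(k_{ij}),\qquad \sigma_j=p_{j'}+p_{j''},\qquad \tau_i=q_{i'}+q_{i''}.
\]
Consider the term of (\ref{circ}) with $I=\{j',j''\}$ and $J=\{i\}$. The values of $\Omega$ at its two contractions are $2k_{ij'}\cdot k_{ij''}$ and $-2k_{i'j}\cdot k_{i''j}$, and these add up to $\Omega$. Thus on $\cR_3$
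\begin{equation}
A_3=12g_2-\frac12\sum_{i,j}\frac{(V_{ij'}+V_{ij''}+\alpha\sigma_j)(V_{i'j}+V_{i''j}+\alpha\tau_i)}{k_{ij'}\cdot k_{ij''}} .
\label{A3}
\end{equation}

\section{One Dimension}

Let $d=1$. On $\cR_3$ the polynomials $\prod(z-p_j)$ and $\prod(z-q_i)$ differ by a constant $\Delta\ne0$, and so $k_{i1}k_{i2}k_{i3}=\Delta$ for each $i$. As in \cite{SY}, this clears the denominators in (\ref{A3}):
\begin{equation}
A_3=12g_2-\frac1{2\Delta}\sum_{i,j}k_{ij}(V_{ij'}+V_{ij''}+\alpha\sigma_j)(V_{i'j}+V_{i''j}+\alpha\tau_i).
\label{A31}
\end{equation}

Let $\Pi$ be the set of real triples $\xi$ with $\xi_1+\xi_2+\xi_3=0$ and $[\xi]\equiv\xi_1\xi_2\xi_3\ne0$. For $\xi,\eta\in\Pi$ consider the matrix
\begin{equation}
k_{ij}=\xi_{i+j}\,\eta_{i-j},
\label{param}
\end{equation}
with indices taken modulo 3. Its six diagonals $(k_{1\pi(1)},k_{2\pi(2)},k_{3\pi(3)})$, $\pi\in S_3$, are up to order the triples $\xi_a\eta$ and $\eta_a\xi$, $a=1,2,3$. Each has sum zero, which means that $k_{ij}=q_i-p_j$ for a point of $\Gamma_3$. Every row and column has product $[\xi][\eta]$, so $\Omega=2(k_{ij'}k_{ij''}-k_{i'j}k_{i''j})=0$. The point thus lies in $\cR_3$, with $\Delta=[\xi][\eta]$.

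For the rest of this section $\alpha=0$. The product $V_{ij'}V_{i'j}$ occurs in the terms $(i,j)$ and $(i',j')$ of the sum in (\ref{A31}). Its total coefficient is $k_{ij}+k_{i'j'}=-k_{i''j''}$, which is minus the third entry of the diagonal through these two positions. Put
\begin{equation}
\Psi(\xi)=\xi_1V(\xi_2)V(\xi_3)+\xi_2V(\xi_3)V(\xi_1)+\xi_3V(\xi_1)V(\xi_2)+c\,[\xi],\qquad c=4g_2 .
\end{equation}
Since $\sum\xi_a^3=3[\xi]$, we find that $2\Delta A_3$ is the sum of $\Psi$ over the six diagonals. The condition $A_3=0$ therefore gives the \emph{linear} equation
\begin{equation}
\sum_{a=1}^3\Psi(\xi_a\eta)+\sum_{a=1}^3\Psi(\eta_a\xi)=0,\qquad \xi,\eta\in\Pi .
\label{main}
\end{equation}

\begin{thm}
If $V$ is as in Definition 1 and (\ref{main}) holds, then $(V,c)$ is $(\mu,0)$, $(\mu|k|,\mu^2)$ or $(\mu k\coth hk,\mu^2)$, for real constants $\mu$ and $h\neq0$.
\end{thm}

We need two lemmas. For odd continuous functions $\psi$ on $\R\setminus\{0\}$ introduce the commuting operators
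\[
(L_\eta\psi)(t)=\psi(\eta_1t)+\psi(\eta_2t)+\psi(\eta_3t),\qquad\eta\in\Pi .
\]

\begin{lem}
If $L_\zeta L_\eta\psi=0$ for all $\eta,\zeta\in\Pi$, then $\psi(t)=At+Bt\log|t|$ for constants $A,B$.
\end{lem}

\begin{lem}
Under the hypotheses of Theorem 3, $\Psi=0$.
\end{lem}

\noindent\textbf{Proof of Lemma 3:}
A function annihilated by every $L_\zeta$ satisfies Cauchy's equation, and so is linear. Thus every $L_\eta\psi$ is linear. For $\lambda>0$ it follows that $\psi(\lambda t)/\lambda-\psi(t)$ is annihilated by every $L_\eta$, and so equals $\varphi(\lambda)t$. Taking $t=1$ gives $\varphi(\lambda)=\psi(\lambda)/\lambda-\psi(1)$. Hence $\varphi(\lambda t)=\varphi(\lambda)+\varphi(t)$ for $t>0$, and $\varphi$ is a multiple of the logarithm. $\square$

\medskip
\noindent\textbf{Proof of Lemma 4:}
Put $\psi_\xi(t)=\Psi(t\xi)$, an odd function of $t$. Replacing $\xi$ by $t\xi$ in (\ref{main}) gives
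\[
L_\xi\psi_\eta+L_\eta\psi_\xi=0 .
\]
So $L_\zeta L_\eta\psi_\xi$ is antisymmetric in $(\xi,\eta)$ and symmetric in $(\eta,\zeta)$. It therefore vanishes. By Lemma 3, $\psi_\xi=At+Bt\log|t|$, and taking $\eta=\xi$ gives $B\sum\xi_a\log|\xi_a|=0$. This sum is never zero, because $a\log a+b\log b<(a+b)\log(a+b)$ for $a,b>0$. Thus $B=0$ and $\Psi$ is homogeneous of degree one.

If $V$ has a finite limit $V(0)$, then
\[
\Psi(\xi)=\lim_{t\to0}\Psi(t\xi)/t=V(0)^2(\xi_1+\xi_2+\xi_3)=0 .
\]

It remains to rule out an infinite limit. Put $m(k)=V(k)/k$ and $m_j=m(jt)$ for $t>0$. Let $\Theta_{ij}$ be the value of $\Psi(\xi)/[\xi]$ at $\xi=(i,j,-i-j)$. Homogeneity says that
\begin{equation}
m_{i+j}(m_i+m_j)=m_im_j+C_{ij},\qquad C_{ij}=c-\Theta_{ij}t^{-2}.
\label{add}
\end{equation}
The case $i=j=1$ reads $V(t)\big(V(2t)-V(t)\big)=ct^2-\Theta_{11}$. Hence $V(2t)-V(t)\to0$ as $t\to0$, and
\[
V(t)^2-V(2t)^2=2\Theta_{11}-2ct^2-\big(V(2t)-V(t)\big)^2 .
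\]
If $\Theta_{11}=0$, this shows that $v_j=V(2^{-j})$ is bounded, a contradiction. So $\Theta_{11}\ne0$ and $v_j^2\sim2\Theta_{11}j$.

Now eliminate $m_3$ from the cases $(1,2)$ and $(1,3)$ of (\ref{add}):
\[
m_1^2(m_2-m_4)-2m_1m_2m_4+C_{12}(m_1-m_4)+C_{13}(m_1+m_2)=0 .
\]
By the cases $(1,1)$ and $(2,2)$, the first two terms equal $-2C_{22}m_1-C_{11}(m_2-m_4)$. The constant $c$ cancels, and since $\Theta_{22}=\frac14\Theta_{11}$ we are left with
\[
(\Theta_{12}+\Theta_{13}-\tfrac12\Theta_{11})m_1+(\Theta_{13}-\Theta_{11})m_2+(\Theta_{11}-\Theta_{12})m_4=0 .
\]
The three coefficients cannot all vanish, as $\Theta_{11}\ne0$. So $v_j$ satisfies a non-trivial linear recurrence with constant coefficients, of order at most two. Since $v_{j+1}/v_j\to1$, one characteristic root is $1$, and $v_j$ has the form $A+B\lambda^j$ or $A+Bj$ for large $j$. Neither is compatible with $v_j^2\sim2\Theta_{11}j$. $\square$

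\medskip
\noindent\textbf{Proof of Theorem 3:}
By Lemma 4 the odd function $m=V/k$ satisfies the Cotlar identity
\begin{equation}
m(a+b)\big(m(a)+m(b)\big)=m(a)m(b)+c,\qquad ab(a+b)\ne0 .
\label{cotlar}
\end{equation}
With $c=\pi^2$, this is the Fourier transformed three-particle equation of Byatt-Smith and Braden \cite[\S5]{BSB}. They found the solutions $|k|$ and $k\coth hk$ for $V$ by differentiating it, and they also used the ratio $r$ below. Our $m$ is only continuous, so we argue directly.

Let $\kappa^2=c$. For either choice of sign, (\ref{cotlar}) may be written
\begin{equation}
\big(m(a+b)\pm\kappa\big)\big(m(a)+m(b)\big)=\big(m(a)\pm\kappa\big)\big(m(b)\pm\kappa\big).
\label{fact}
\end{equation}
Let $U$ be the open symmetric set of $k\ne0$ with $m(k)^2\ne c$. By (\ref{fact}), $U\cup\{0\}$ is a subgroup of $\R$. So $U$ is empty or equals $\R\setminus\{0\}$. If it is empty, continuity gives $V=\mu|k|$ with $\mu^2=c$.

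Suppose that $U=\R\setminus\{0\}$. If $c=0$, then $1/m$ is additive and $V$ is constant. If $c\ne0$, the ratio $r=(m-\kappa)/(m+\kappa)$ satisfies $r(a+b)=r(a)r(b)$ and omits the values $0$ and $1$. Hence $r=e^{-2hk}$ for $k>0$, with $h$ a complex constant. For $c<0$ we would have $|r|=1$, and then $r$ would take the value $1$. So $c>0$, $h$ is real and nonzero, and $m=\kappa\coth hk$. $\square$

\section{Higher Dimensions}

For $d\ge2$ the condition $A_2=0$ on $\cR_2$ is no longer empty. It reads
\begin{equation}
V(a)+V(b)=0\qquad\text{whenever } a\cdot b=0,\quad a,b\notin\cZ .
\label{four}
\end{equation}

\begin{thm}
Let $d\ge2$, and suppose that $A_2=0$ on $\cR_2$ and $A_3=0$ on $\cR_3$. Then $g_2=0$, and either $V=0$ or $d=2$ and $V$ is as in Theorem 1b.
\end{thm}

\noindent\textbf{Proof:}
First let $d\ge3$. Any vector $a$ with $Q(a)\ne0$ belongs to an orthogonal triple $a,b,b'$ of nonzero vectors. The identity component of the orthogonal group of $Q$ acts irreducibly. Its elements which take a given nonzero vector into a given proper subspace therefore form a proper analytic subset. So some element arbitrarily close to the identity moves the whole triple off $\cZ$. For the moved triple, (\ref{four}) gives $V(a)=-V(b)=V(b')=-V(a)$. Thus $V$ vanishes on a dense set, and so $V=0$. Then (\ref{A3}) gives $g_2=0$.

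Now let $d=2$. By (\ref{four}) and continuity, $V$ is homogeneous of degree zero. The sum in (\ref{A3}) is then homogeneous of degree $-2$, and again $g_2=0$.

Take $a\cdot b=0$ with $a,a\pm b\notin\cZ$ and $Q(a)Q(a+b)\ne0$. The point
\[
p=(2a-b,\,-a,\,-a),\qquad q=(-2a-b,\,a,\,a)
\]
lies in $\cR_3$. It has $k_{11}=-4a$, and for $i,j\ge2$ it has $k_{1j}=-(a+b)$, $k_{i1}=-(a-b)$ and $k_{ij}=2a$. With $V_0=V(a)$ and $V_\pm=V(a\pm b)$, the sum in (\ref{A3}) is
\[
\frac{4V_+V_-}{Q(a)+Q(b)}+\frac{V_0(V_0+V_+)}{Q(a)}+\frac{V_0(V_0+V_-)}{Q(a)}-\frac{2(V_0+V_+)(V_0+V_-)}{Q(a)} .
\]
The four terms come from the indices $(1,1)$, $(1,j)$, $(i,1)$ and $(i,j)$ respectively. Hence
\begin{equation}
V_0(V_++V_-)=2\,\frac{Q(a)-Q(b)}{Q(a)+Q(b)}\,V_+V_- .
\label{six}
\end{equation}

Equations (\ref{four}) and (\ref{six}) are unaffected by linear changes of variable and by scaling $Q$, so we take $Q=k_1^2\pm k_2^2$. Accordingly let $(C,S)$ be $(\cos,\sin)$ or $(\cosh,\sinh)$. Put $e(\theta)=(C(\theta),S(\theta))$ and $v(\theta)=V(e(\theta))$. The function $v$ is continuous outside a closed discrete set $\cZ'$. Choosing $a=C(\phi)e(\theta)$ and $b=S(\phi)e'(\theta)$ in (\ref{six}) gives
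\begin{equation}
v(\theta)\big(v(\theta+\phi)+v(\theta-\phi)\big)=2C(2\phi)\,v(\theta+\phi)\,v(\theta-\phi)
\label{wilson}
\end{equation}
whenever $\theta,\theta\pm\phi\notin\cZ'$. The case $C(\phi)=0$ is included by continuity.

Every line on which $Q\not\equiv0$ contains some $e(\theta)$ or is orthogonal to one. So if $V\ne0$, then (\ref{four}) provides an interval $I$, disjoint from $\cZ'$, on which $v$ has no zeros. There $w=1/v$ satisfies Wilson's linear equation
\[
w(\theta+\phi)+w(\theta-\phi)=2C(2\phi)\,w(\theta).
\]
Mollifying $w$ and differentiating twice at $\phi=0$ shows that it is a combination of $C(2\theta)$ and $S(2\theta)$. Equivalently, $w(\theta)=P(e(\theta))$ for a quadratic form $P$ with $\operatorname{tr}(Q^{-1}P)=0$.

Use this formula to extend $w$ to $\R$. If $vw=1$ at $\theta$ and at $\theta-\phi$, and $\theta+\phi\notin\cZ'$, then (\ref{wilson}) gives
\[
1=v(\theta+\phi)\big(2C(2\phi)w(\theta)-w(\theta-\phi)\big)=v(\theta+\phi)\,w(\theta+\phi).
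\]
The identity $vw=1$ therefore spreads, outside $\cZ'$, from any open interval to the concentric one of three times the length. So it holds on $\R\setminus\cZ'$, and $V=Q/P$ where $Q>0$.

Finally, binary quadratic forms and their bilinear forms satisfy
\begin{equation}
Q(a)P(b)+Q(b)P(a)-2Q(a,b)P(a,b)=\langle Q,P\rangle\det(a,b)^2,
\label{apolar}
\end{equation}
where $\langle Q,P\rangle=Q_{11}P_{22}+Q_{22}P_{11}-2Q_{12}P_{12}=\det Q\,\operatorname{tr}(Q^{-1}P)$. Thus $Q/P$ also obeys (\ref{four}), and $V=Q/P$ where $Q<0$ as well. $\square$

\section{Derivative Terms}

We return to $d=1$, now with $\alpha\ne0$ and $\beta=0$.

\begin{thm}
If there is an additional law, then $V$ is constant and $g_2=0$.
\end{thm}

\noindent\textbf{Proof:}
Translation by $\nu$ adds $2\alpha\nu$ to both brackets in (\ref{A31}). Since $\sum k_{ij}=0$, the amplitude $A_3$ is an affine function of $\nu$. If it is nonzero at a point of $\cR_3'$, it is nonzero at all translates of that point with at most one exception. Every real number is then the $p_1$ or the $p_2$ of such a translate, and Lemma 2 excludes an additional law. Hence $A_3=0$ on $\cR_3$.

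On $\cR_3$ we have $k_{ij}=\sigma_j-\tau_i$, $\sum\sigma_j=\sum\tau_i$ and $\sum\sigma_j^2=\sum\tau_i^2$. Consequently
\begin{equation}
\sum_{i,j}k_{ij}(\sigma_j+\tau_i)=0,\qquad \sum_{i,j}k_{ij}\sigma_j\tau_i=0 .
\label{moments}
\end{equation}
Also the four other entries in the row and column of $k_{ij}$ add up to $k_{ij}$. The vanishing of the coefficient of $\nu$ thus gives $\sum k_{ij}V(k_{ij})=0$. At the points (\ref{param}) this says that $L_\xi L_\eta$ annihilates $kV(k)$. By Lemma 3, $V=\mu+\mu'\log|k|$.

Now multiply all momenta by $t>0$. The parts of (\ref{A31}) which are quadratic and linear in $V$ become $t^{-2}$ and $t^{-1}$ times polynomials in $\log t$. By (\ref{moments}) the remaining part is $12g_2$. These three parts must vanish separately. So $g_2=0$ and (\ref{main}) holds with $c=0$. Theorem 3 shows that $V$ is constant. $\square$

\section{The Additional Laws}

The equations in our lists are known to be integrable. We nevertheless verify that each has a law in the sense of Definition 2 whose $F_1$ is a polynomial outside $\cE$. All computations are identities between symbols away from forward points. For a linear equation, any polynomial $F_1$ will do, with the other symbols zero.

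\medskip
\noindent\textbf{The equations of Theorem 1a.}
We use the Lax pair of \cite{GL,CFL}. In each case $m=V/k$ satisfies (\ref{cotlar}) with $c=\kappa^2$ and $\kappa$ real. Let $R$ be the multiplier with symbol $\frac12(m+\kappa)$ and put $R'=R-\kappa$. Then (\ref{fact}) says that
\begin{equation}
R(\phi\,R\psi+\psi\,R'\phi)=(R\phi)(R\psi).
\label{rb}
\end{equation}
After the transformation (\ref{gauge}) with $\beta=\kappa$, the equation and its conjugate are $iw_t=\cB w$ and $i\bar w_t=-\cB^{\rm t}\bar w$, where
\[
\cB=D^2+2wDR\,\bar w,\qquad \cB^{\rm t}=D^2+2\bar wDR'w
\]
is a pair of mutually transposed operators. Put $\cL=D+wR\,\bar w$. Writing $(Dw)$ and similar expressions for multiplication operators, we find
\begin{align*}
[\cB,\cL]&=(D^2w)R\,\bar w-wR\,(D^2\bar w)+2wR\,(D\rho)R\,\bar w,\\
i\cL_t&=(D^2w)R\,\bar w-wR\,(D^2\bar w)+2w\big[(DR\rho)R-R\,(DR'\rho)\big]\bar w .
\end{align*}
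These agree, by (\ref{rb}) with $\phi=D\rho$. Hence $\int\bar w\,\cL^3w\,dx$ is conserved, and it has $F_1=k^3$.

\medskip
\noindent\textbf{The equations of Theorem 1b.}
Choose a quadratic form $Q'$, not proportional to $Q$, with $\langle Q',P\rangle=0$. Let $F$ be the Hamiltonian of (\ref{nls}) with $(Q,V,g)$ replaced by $(Q',Q'/P,0)$. The function $Q/P$ is unbounded near any real zero line of $P$, since $P$ can share a linear factor with $Q$ only by being a multiple of its square. So these lines lie in $\cZ$, and $F_2$ is continuous at non-forward points.

With $a=q_1-p_1$ and $b=q_1-p_2$, identity (\ref{apolar}) gives
\[
H_2=\frac{2Q(a,b)P(a,b)}{P(a)P(b)},\qquad F_2=\frac{2Q'(a,b)P(a,b)}{P(a)P(b)} .
\]
Since $\Omega=2Q(a,b)$ and $\Omega_{Q'}=2Q'(a,b)$, we have $\Omega_{Q'}H_2=\Omega F_2$. Also $\{F_2,H_2\}=0$, because both terms are functionals of $\rho$ alone. So $\{F,H\}=0$.

\medskip
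\noindent\textbf{The case $\alpha\ne0$, $V=\mu$, $g=\beta=0$.}
Translating all momenta by $\mu/\alpha$ reduces this to $\mu=0$. With $s=\sum p_j$ take
\[
F_1=k^3,\qquad F_2=\tfrac32\alpha s^2,\qquad F_3=3\alpha^2s,\qquad F_n=0\quad(n\ge4).
\]
On $\Gamma_2$ we have $\Omega_{k^3}=\frac32s\,\Omega$, so $\Omega_{k^3}H_2=\Omega F_2$. On $\Gamma_3$,
\[
\{F_2,H_2\}=\tfrac32\alpha^2\sum_{i,j}(\tau_i^2\sigma_j-\tau_i\sigma_j^2)=3\alpha^2s\,\Omega=\Omega F_3 .
\]
On $\Gamma_4$, both $F_3\circ H_2$ and $H_2\circ F_3$ equal $27\alpha^3s^2$. Thus $\{F,H\}=0$.

\medskip
\noindent\textbf{Proof of Theorems 1 and 2:}
By \S2 we may take $\beta=0$. We have just proved that the listed equations have additional laws. Conversely, suppose that an additional law exists. By (A) and Theorems 3, 4 and 5, the pair $(V,g_2\rho^2)$ is on the relevant list.

It remains to exclude higher terms in $g$. Suppose that $g_{n-1}$, with $n\ge4$, is the first nonzero coefficient after $g_2$. By (B), the amplitude $A_n$ of the listed equation $(V,g_2\rho^2)$ vanishes on $\cR_n$. Since $A_n-H_n$ involves only $H_2,\dots,H_{n-1}$, the amplitude of our equation on $\cR_n$ is the nonzero constant $n!\,(n-1)!\,g_{n-1}$. The set $\cR_n'$ is non-empty and translation invariant, so Lemma 2 gives $F_1\in\cE$ for every law. This contradicts Lemma 1. $\square$

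\medskip
\noindent\textbf{Proof of Corollary 1:}
After reversing time, (\ref{pg}) is (\ref{dnls}) with $\alpha=0$, $g=0$ and $V=\beta k\coth hk+\gamma$. Thus $\tilde g=\frac14\beta^2\rho^2$. If $\beta\gamma=0$, the pair $(V,\tilde g)$ occurs in Theorem 1a. If $\beta\ne0$, then $\tilde g\ne0$ and only the last two entries there are possible. Each differs from a multiple of $|k|$ by a function tending to zero at infinity, and this forces $\gamma=0$. $\square$

\begin{thebibliography}{99}

\bibitem{BSB} J.G.B. Byatt-Smith and H.W. Braden, Functional equations and Poincar\'e invariant mechanical systems, arXiv preprint (2001).

\bibitem{CFL} A. Chapouto, J. Forlano and T. Laurens, On the well-posedness of the intermediate nonlinear Schr\"odinger equation on the line, arXiv:2511.00302.

\bibitem{CLL} H.H. Chen, Y.C. Lee and C.S. Liu, Integrability of nonlinear Hamiltonian systems by inverse scattering method, Phys. Scripta \textbf{20} (1979) 490--492.

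\bibitem{EG} A. Eden and T.B. G\"urel, On the integrability of a generalized Davey--Stewartson system, Physica D \textbf{259} (2013) 1--7.

\bibitem{GL} P. G\'erard and E. Lenzmann, The Calogero--Moser derivative nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. \textbf{77} (2024).

\bibitem{HN} B. Huard and V. Novikov, On classification of integrable Davey--Stewartson type equations, J. Phys. A \textbf{46} (2013), arXiv:1302.7006.

\bibitem{KN} D.J. Kaup and A.C. Newell, An exact solution for a derivative nonlinear Schr\"odinger equation, J. Math. Phys. \textbf{19} (1978) 798--801.

\bibitem{Ku} A. Kundu, Landau--Lifshitz and higher-order nonlinear systems gauge generated from nonlinear Schr\"odinger-type equations, J. Math. Phys. \textbf{25} (1984) 3433--3438.

\bibitem{MN} A.V. Mikhailov and V.S. Novikov, Classification of integrable Benjamin--Ono-type equations, Moscow Math. J. \textbf{3} (2003) 1293--1305.

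\bibitem{Pe} D.E. Pelinovsky, Intermediate nonlinear Schr\"odinger equation for internal waves in a fluid of finite depth, Phys. Lett. A \textbf{197} (1995) 401--406.

\bibitem{PG1} D.E. Pelinovsky and R.H.J. Grimshaw, A spectral transform for the intermediate nonlinear Schr\"odinger equation, J. Math. Phys. \textbf{36} (1995) 4203--4219.

\bibitem{PG2} D.E. Pelinovsky and R.H.J. Grimshaw, Nonlocal models for envelope waves in a stratified fluid, Stud. Appl. Math. \textbf{97} (1996) 369--391.

\bibitem{Sch} E.I. Schulman, On the integrability of equations of Davey--Stewartson type, Theor. Math. Phys. \textbf{56} (1983) 720--724.

\bibitem{SY} A.J. Sutherland and S.C. Yim, Six-wave resonances in Hamiltonian Dysthe equations: integrability obstruction and narrowband Euler matching, arXiv:2609.23175.

\bibitem{ZOOC} V.E. Zakharov, A.V. Odesskii, M. Onorato and M. Cisternino, Integrable equations and classical S-matrix, arXiv:1204.2793.

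\bibitem{ZS1} V.E. Zakharov and E.I. Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, Physica D \textbf{1} (1980) 192--202.

\bibitem{ZS2} V.E. Zakharov and E.I. Schulman, On additional motion invariants of classical Hamiltonian wave systems, Physica D \textbf{29} (1988) 283--320.

\bibitem{ZSh} V.E. Zakharov and A.B. Shabat, Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media, Sov. Phys. JETP \textbf{34} (1972) 62--69.

\end{thebibliography}

\end{document}
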